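\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3.2cm,bottom=3.2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
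\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform measures of codimension one in H-type groups]{Uniform measures of codimension one\\ in Heisenberg type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the uniform measures of codimension one in all Heisenberg groups, and in all H-type groups, with the Kor\'anyi distance. They are the surface measures of vertical hyperplanes and of vertical cylinders over the Kowalski--Preiss cone. The new step excludes nonvertical quadrics, by detecting their characteristic points as singularities of the measure of balls.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

How much geometry is determined by the measure of balls is one of the oldest questions of Geometric Measure Theory. Over the past decade it has been taken up in spaces that are far from Euclidean, starting from the Heisenberg groups. The classical arguments depend on the algebraic form of the distance, so that in these spaces even the model objects of the theory have to be determined anew.

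These objects are the uniform measures. A nonzero Radon measure $\mu$ on a metric space is {\em $\alpha$-uniform} if there is $c>0$ such that
\begin{equation}\label{eq:uniform}
\mu(\B(z,r))=c\,r^\alpha\qquad\text{for all $z\in\spt\mu$ and $r>0$.}
\end{equation}
They arise as blow-ups of measures with density, and they are at the core of the theorems of Marstrand \cite{Mar} and Preiss \cite{Pre}. They also govern the regularity of asymptotically optimally doubling measures and of some free boundaries, \cite{KT,DKT,PTT,BL}. Even in Euclidean space their classification is open in general, see \cite{KiP,Nim}, but in codimension one it is given by the following theorem.

\begin{teo}[Kowalski--Preiss, \cite{KoP}]\label{teo:KP}
Let $m\ge2$. The $(m-1)$-uniform measures of the Euclidean space $\R^m$ are the positive multiples of $\cH^{m-1}\res M$, where either $M$ is an affine hyperplane, or $m\ge4$ and $M$ is an isometric copy of
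\begin{equation}\label{eq:cone}
\{x\in\R^m: x_1^2+x_2^2+x_3^2=x_4^2\}.
\end{equation}
\end{teo}

The purpose of this work is to obtain the corresponding classification in the Heisenberg group $\HH^n$ with the Kor\'anyi distance, for every $n$. Here codimension one means $\alpha=2n+1$.

The study of uniform measures in $\HH^n$ was started by Chousionis and Tyson \cite{CT}, who proved Marstrand's theorem in this setting. Chousionis, Magnani and Tyson \cite{CMT} began their classification in $\HH^1$, showing in particular that no quadratic graph over the horizontal plane supports a $3$-uniform measure. Merlo \cite{Mer22} proved that the support of a $(2n+1)$-uniform measure in $\HH^n$ always lies in a quadric. This completed the classification in $\HH^1$, and it was the first step of his proof of Preiss's theorem in codimension one, \cite{Mer22,Mer23}.

For $n\ge2$ the classification has remained open. The quadric is either a vertical cylinder or the graph $t=\lan Dx,x\ran+\lan b,x\ran$ of a quadratic polynomial. In the second case the measure is called {\em horizontal} in \cite{Mer22}. An algebraic constraint on $D$ is found there, which keeps horizontal measures away from the flat ones. This suffices for rectifiability, but it does not tell whether horizontal measures exist. In fact, we will see that the constraint has solutions for every $n$.

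We show that horizontal measures do not exist. Our arguments work in any H-type group $\G=\R^m\times\R^p$, with Kor\'anyi norm $\|(x,t)\|=(|x|^4+|t|^2)^{1/4}$ and Hausdorff dimension $Q=m+2p$, see Section~\ref{sect:groups}. The group $\HH^n$ corresponds to $m=2n$ and $p=1$. By a {\em quadratic graph} we mean a set
\begin{equation}\label{eq:graph}
\Sigma=\{(x,t)\in\G:\lan e,t\ran=\lan Dx,x\ran+\lan b,x\ran\},
\end{equation}
where $e\in\R^p$ is a unit vector, $D$ is a symmetric matrix and $b\in\R^m$. The key result is the following.

\begin{teo}[Nonexistence of horizontal measures]\label{teo:nograph}
In an H-type group, no quadratic graph contains the support of a $(Q-1)$-uniform measure.
\end{teo}

The idea is to look at a radius that is neither small nor large. A uniform measure carried by $\Sigma$ has to be a multiple of its perimeter measure, whose density is not smooth along the characteristic set. We consider the measure of a ball as a function of the radius, and we prove that this function is singular when the ball first meets the characteristic set (Proposition~\ref{prop:singular}). This is incompatible with \eqref{eq:uniform}.

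The difficulty is that the singularity might be cancelled by another one, coming from a critical point of the distance on $\Sigma$. There are no such critical points when $\|D\|_\op^2<8$. We reach this range by solving the constraint of \cite{Mer22} completely. Its solutions form two explicit families, and all of them satisfy $\|D\|_\op^2\le20/3$ (Lemma~\ref{lem:algebraic}).

Once the quadratic graphs are excluded, the measure is invariant under the center of the group and Theorem~\ref{teo:KP} applies. We arrive at our main result.

\begin{teo}[Classification]\label{teo:main}
Let $\G=\R^m\times\R^p$ be an H-type group with the Kor\'anyi distance. A measure $\mu$ on $\G$ is $(Q-1)$-uniform if and only if it is a positive multiple of
\begin{equation}\label{eq:main}
(\cH^{m-1}\res M)\otimes\cL^p,
\end{equation}
where either $M\subset\R^m$ is an affine hyperplane, or $m\ge4$ and $M$ is the image of the cone \eqref{eq:cone} under a Euclidean isometry.
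\end{teo}

The measure \eqref{eq:main} is a constant multiple of the spherical measure $\cS^{Q-1}$ restricted to $M\times\R^p$, see Remark~\ref{rem:spherical}. The isometry in the statement is arbitrary, and it need not respect the group law. For $\HH^1$ we recover the result of \cite{CMT,Mer22}. For $\HH^n$ with $n\ge2$, and for the other H-type groups, the classification is new to our knowledge.

Theorem~\ref{teo:main} may be compared with the work of Merlo, Mourgoglou and Puliatti \cite{MMP} in the parabolic space. They obtain the same list among the uniform measures of codimension one that are supported in a quadric. Whether the last assumption is automatic in the parabolic space is left open there, and we do not address it. In H-type groups it is automatic, and in Section~\ref{sect:uniform} we give a short proof of this extension of Merlo's theorem.

A complete list of uniform measures gives information at every point of a measure, rather than at almost every point. In Section~\ref{sect:app} we use it to prove a partial regularity theorem, whose Euclidean counterpart is in \cite{BL}, see also \cite{DKT,PTT}. Tangent and pseudo-tangent measures are recalled in Definition~\ref{def:tangent}. We call a measure of the form \eqref{eq:main}, or a multiple of it, {\em flat} when $M$ is a hyperplane.

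\begin{teo}\label{teo:app}
Let $\mu$ be a Radon measure on an H-type group, with support $X$. Assume that $r^{1-Q}\mu(\B(z,r))\to1$ as $r\to0^+$, uniformly for $z$ in compact subsets of $X$. Then there is a closed set $X_0\subset X$ with the following properties.
\begin{itemize}
\item[(i)] At the points of $X\sm X_0$ all pseudo-tangent measures are flat.
\item[(ii)] At the points of $X_0$ every tangent measure has support $M\times\R^p$, where $M$ is the image of \eqref{eq:cone} under a linear isometry.
\item[(iii)] The Hausdorff dimension of $X_0$ is at most $Q-4$, and $X_0=\emptyset$ if $m=2$.
\end{itemize}
\end{teo}

For $m\ge4$ the bound in (iii) is attained by the cylinder over \eqref{eq:cone}.

\section{Basic facts on H-type groups}\label{sect:groups}

Let $m,p\ge1$ and let $t\mapsto J_t$ be a linear map from $\R^p$ to the skew-symmetric $m\times m$ matrices, such that $J_t^2=-|t|^2I$. Then $m$ is even, and we write $m=2n$. We define $\omega:\R^m\times\R^m\to\R^p$ by $\lan\omega(x,y),t\ran=\lan x,J_ty\ran$. The associated {\em H-type group}, \cite{Kap}, is $\G=\R^m\times\R^p$ with product and dilations
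\[
(x,t)(y,s)=(x+y,\,t+s+2\omega(x,y)),\qquad \delta_r(x,t)=(rx,r^2t).
\]
We set $N(x,t)=|x|^4+|t|^2$ and $\|z\|=N(z)^{1/4}$. For $u=(\xi,\tau)$ and $z=(x,t)$ we have
\begin{equation}\label{eq:N}
N(u^{-1}z)=|x-\xi|^4+|t-\tau-2\omega(\xi,x)|^2.
\end{equation}
The function $d(u,z)=\|u^{-1}z\|$ is a left invariant homogeneous distance, \cite{Cyg}, called the {\em Kor\'anyi distance}. Its closed balls are denoted by $\B(z,r)$, and Hausdorff dimensions in $\G$ always refer to $d$.

The symbols $\cH^k$ and $\cL^k$ denote the Euclidean Hausdorff measure and the Lebesgue measure. For a matrix $D$, we write $|D|$ for the Hilbert--Schmidt norm and $\|D\|_\op$ for the operator norm. We will use the constant
\[
\theta=\cL^{m-1+p}\big(\{(w,t)\in\R^{m-1}\times\R^p:|w|^4+|t|^2\le1\}\big).
\]
Let $\lambda$ be a Radon measure on $\R^m$, let $g\ge0$ be a Borel function and let $u=(\xi,\tau)$. By \eqref{eq:N} and a translation in $t$,
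\begin{equation}\label{eq:slices}
\int g\big(N(u^{-1}z)\big)\,d(\lambda\otimes\cL^p)(z)=\int\!\!\int g\big(|x-\xi|^4+|t|^2\big)\,dt\,d\lambda(x).
\end{equation}

\begin{lem}\label{lem:cover}
Let $V\subset\R^m$ be an affine subspace of dimension $j$, let $R>0$ and $0<\ep<1$. Then $(V\times\R^p)\cap\B(0,R)$ is covered by at most $C\ep^{-j-2p}$ balls of radius $\ep$, where $C$ only depends on $\G$ and $R$.
\end{lem}

\begin{proof}
We take an $\ep/2$-net $\{\xi_i\}$ of $V\cap\{|x|\le R\}$ with at most $C\ep^{-j}$ points. Every point of our set has the form $(\xi_i,0)(y,s)$, where $|y|\le\ep/2$ and $s$ lies in a bounded set depending only on $R$. We take an $\ep^2/4$-net $\{s_l\}$ of this set with at most $C\ep^{-2p}$ points. The balls $\B((\xi_i,s_l),\ep)$ form the required covering.
\end{proof}

\section{Uniform measures and quadrics}\label{sect:uniform}

In this section $\mu$ is a $(Q-1)$-uniform measure on $\G$, and $c$ is the constant in \eqref{eq:uniform}. By the triangle inequality,
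\begin{equation}\label{eq:growth}
\mu(\B(u,r))\le c\,(2r)^{Q-1}\qquad\text{for all $u\in\G$ and $r>0$.}
\end{equation}

\subsection{Unique continuation and differentiation}
For $s>0$ and $u\in\G$ we define
\[
F_s(u)=\int e^{-sN(u^{-1}z)}\,d\mu(z).
\]
With $\kappa=c\,\Gamma((Q+3)/4)$, condition \eqref{eq:uniform} gives
\begin{equation}\label{eq:laplace}
F_s(u)=\kappa\,s^{-(Q-1)/4}\qquad\text{for all $u\in\spt\mu$ and $s>0$.}
\end{equation}
Conversely, \eqref{eq:laplace} implies \eqref{eq:uniform}, because a measure on $[0,\infty)$ is determined by its Laplace transform. The same remark applies in $\R^m$ to the kernel $e^{-s|x-\xi|^4}$. Since $\int_{\R^p}e^{-s|t|^2}dt=(\pi/s)^{p/2}$, formula \eqref{eq:slices} yields the following fact.

\begin{lem}\label{lem:cylinder}
Let $\lambda$ be a Radon measure on $\R^m$. Then $\lambda\otimes\cL^p$ is $(Q-1)$-uniform in $\G$ if and only if $\lambda$ is $(m-1)$-uniform in $\R^m$.
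\end{lem}

The next lemma rests on an argument of Kirchheim and Preiss \cite{KiP}, adapted to $\HH^n$ in \cite{CT}.

\begin{lem}\label{lem:continuation}
Let $\Sigma\subset\G$ be a connected real analytic hypersurface. If $\Sigma\cap\spt\mu$ has positive Euclidean surface measure, then $\Sigma\subset\spt\mu$.
\end{lem}

\begin{proof}
The right-hand side of \eqref{eq:N} is a polynomial in $u$. For $u$ in a bounded subset of $\mathbb C^{m+p}$, it differs from $N(z)$ by at most $C(1+\|z\|^3)$. By \eqref{eq:growth}, each $F_s$ extends to an entire function. The analytic function $F_s-\kappa s^{-(Q-1)/4}$ vanishes on a subset of $\Sigma$ of positive measure, hence on all of $\Sigma$. On the other hand, if $u\notin\spt\mu$, then $F_s(u)$ decays exponentially as $s\to\infty$. No such point can belong to $\Sigma$.
\end{proof}

\begin{lem}\label{lem:diff}
Let $U\subset\G$ be open and let $\sigma$ be a Radon measure on $U$ whose support contains $U\cap\spt\mu$. Assume that $r^{1-Q}\sigma(\B(z,r))\to\theta$ as $r\to0^+$ for every $z\in U$ in the support of $\sigma$. Then
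\[
\mu\res U=\frac c\theta\,\sigma\res\spt\mu.
\]
\end{lem}

\begin{proof}
The measure $\mu+\sigma$ on $U$ has positive and finite $(Q-1)$-density at every point of its support. Therefore it satisfies the Vitali covering theorem, \cite[2.8.17]{Fed}. Let $E\subset U\cap\spt\mu$ be a Borel set, let $O\subset U$ be an open set containing $E$ and let $\ep>0$. We can cover $(\mu+\sigma)$-almost all of $E$ by disjoint balls $\B_i\subset O$ such that
\[
(1+\ep)^{-1}\le\frac{\theta\,\mu(\B_i)}{c\,\sigma(\B_i)}\le1+\ep.
\]
Thus $\theta\mu(E)\le(1+\ep)c\,\sigma(O)$ and $c\,\sigma(E)\le(1+\ep)\theta\mu(O)$. The claim follows by outer regularity.
\end{proof}

\subsection{The quadric containing the support}
For $\G=\HH^n$ the next proposition is due to Merlo \cite{Mer22}. As in \cite{KoP,Mer22}, the quadric comes from a Taylor expansion at infinity.

\begin{prop}\label{prop:quadric}
If $0\in\spt\mu$, then there are a symmetric matrix $S\ne0$, $b\in\R^m$ and $T\in\R^p$ such that
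\[
\spt\mu\subset\{(x,t)\in\G:\lan Sx,x\ran+\lan b,x\ran+\lan T,t\ran=0\}.
\]
\end{prop}

\begin{proof}
For $R>0$ the measure $\mu_R=R^{1-Q}(\delta_{1/R})_\sharp\mu$ is uniform with the same constant $c$. Hence the function
\[
G_R(u)=\int e^{-N(u^{-1}z)}\,d\mu_R(z)
\]
equals $\kappa$ on $\delta_{1/R}(\spt\mu)$. Its derivatives up to the third order are bounded on $\B(0,1)$, uniformly in $R$. For $u=(\xi,\tau)\in\B(0,1)$ we can write
\[
G_R(u)=\kappa+\lan b_R,\xi\ran+\lan S_R\xi,\xi\ran+\lan T_R,\tau\ran+O(\|u\|^3),
\]
where the symmetric matrix $S_R$, the vector $T_R$ and the constant in the remainder are bounded independently of $R$. Evaluating at $\delta_{1/R}u$, we get
\begin{equation}\label{eq:approxquadric}
|\lan Rb_R,\xi\ran+\lan S_R\xi,\xi\ran+\lan T_R,\tau\ran|\le C\|u\|^3/R
\end{equation}
for $u=(\xi,\tau)\in\spt\mu$ and $R>\|u\|$.

We claim that $\tr S_R$ does not tend to zero as $R\to\infty$. At $u=0$, the gradient of \eqref{eq:N} with respect to $\xi$ is $-4(|x|^2x+J_tx)$, whose squared length is $16|x|^2N(z)$. The Laplacian with respect to $\xi$ is $4(m+2)|x|^2+8p|x|^2=4(Q+2)|x|^2$. It follows that
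\[
\tr S_R=\int|x|^2\big(8N-2(Q+2)\big)e^{-N}\,d\mu_R.
\]
We introduce the bounded function
\[
\varphi(R)=\int|x|^2e^{-N}\,d\mu_R=R^{-Q-1}\int|x|^2e^{-N/R^4}\,d\mu.
\]
Differentiating the last expression, we find $\tr S_R=2R\varphi'(R)-2\varphi(R)=2R^2(\varphi/R)'$. Therefore
\[
\varphi(R)=-\frac R2\int_R^\infty\frac{\tr S_\rho}{\rho^2}\,d\rho,
\]
and $\tr S_R\to0$ would imply $\varphi(R)\to0$. However, Lemma~\ref{lem:cover} with $V=\{0\}$ shows that $\B(0,1)\cap\{|x|\le\ep\}$ is covered by $C\ep^{-2p}$ balls of radius $2\ep$. By \eqref{eq:growth} its $\mu_R$-measure is at most $C\ep^{m-1}$, which is less than $c/2$ for a fixed small $\ep$. Then $\varphi(R)\ge c\,\ep^2e^{-1}/2$ for all $R$, and the claim is proved.

We choose $R_j\to\infty$ such that $S_{R_j}\to S\neq0$ and $T_{R_j}\to T$. By \eqref{eq:approxquadric}, the linear forms $\lan R_jb_{R_j},\cdot\ran$ converge on the projection of $\spt\mu$ to $\R^m$, hence on its linear span. We represent the limit by a vector $b$ and pass to the limit in \eqref{eq:approxquadric}.
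\end{proof}

\section{Blow-up of quadratic graphs}\label{sect:blowup}

We fix a quadratic graph $\Sigma$ as in \eqref{eq:graph}, and we write $t=(t_1,t')\in\R\times\R^{p-1}$ in orthonormal coordinates with $t_1=\lan e,t\ran$. When $p=1$ the variable $t'$ is absent. We set
\[
J=J_e,\qquad A=D+J,\qquad a(x)=b+2Ax.
\]
The graph is parametrized by $\Psi(x,t')=(x,\lan Dx,x\ran+\lan b,x\ran,t')$, and $a(x)$ is the horizontal gradient of its defining function. Its {\em characteristic set} and its {\em perimeter measure} are
\[
\Sigma_0=\{(x,t)\in\Sigma:a(x)=0\},\qquad \sigma=\Psi_\sharp\big(|a(x)|\,dx\,dt'\big).
\]
The group law gives
\begin{equation}\label{eq:translate}
\Psi(x_0,t_0')^{-1}\Psi(x_0+y,t')=\big(y,\ \lan Dy,y\ran+\lan a(x_0),y\ran,\ t''\big),
\end{equation}
where $t''-t'$ only depends on $x_0$, $t_0'$ and $y$. For $q\in\R^m$ we define
\begin{equation}\label{eq:Phi}
h_q(y)=|y|^4+\big(\lan Dy,y\ran+\lan q,y\ran\big)^2,\qquad
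\Phi(q)=\int_{\R^m}|q+2Ay|\,e^{-h_q(y)}\,dy.
\end{equation}
The function $\Phi$ is continuous, by dominated convergence. Let $z_0=\Psi(x_0,t_0')$, $r>0$ and $q=a(x_0)/r$. From \eqref{eq:translate} and a rescaling, for every Borel function $g\ge0$ we get
\begin{equation}\label{eq:scaling}
\int g\Big(\frac{N(z_0^{-1}z)}{r^4}\Big)d\sigma(z)=r^{Q-1}\int\!\!\int|q+2Ay|\,g\big(h_q(y)+|t''|^2\big)\,dy\,dt''.
\end{equation}

For a unit vector $\nu\in\R^m$, we denote by $\Pi$ the orthogonal projection onto $\nu^\perp$ and we set
\begin{equation}\label{eq:E}
\cE(\nu)=|\Pi D\Pi|^2-\frac12\big(\tr(\Pi D\Pi)\big)^2+4\lan J\nu,D\nu\ran+m-3.
\end{equation}
The first part of the next proposition is the usual blow-up of the perimeter, see \cite{FSSC}. The second part is a form of the expansion obtained in $\HH^n$ by Merlo \cite{Mer22}, see also \cite{CMT} for $n=1$. We include a direct proof of both.

\begin{prop}\label{prop:blowup}
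The following statements hold.
\begin{itemize}
\item[(i)] For every $z_0\in\Sigma\sm\Sigma_0$ we have $r^{1-Q}\sigma(\B(z_0,r))\to\theta$ as $r\to0^+$.
\item[(ii)] There are $c_0,c_1>0$, only depending on $m$, such that for every unit vector $\nu$
\[
\Phi(\nu/\ep)=c_0+c_1\,\cE(\nu)\,\ep^2+o(\ep^2)\qquad\text{as }\ep\to0^+.
\]
\end{itemize}
\end{prop}

\begin{proof}
Let $q=\nu/\ep$, with $\ep$ small. We write
\[
y=w+\ell\nu,\quad w\in\nu^\perp,\qquad \tau=\lan Dy,y\ran+\ell/\ep,
\]
so that $h_q(y)=|y|^4+\tau^2$. We set $\Lambda=|\log\ep|$ and
\[
U_\ep=\{y:|w|\le\Lambda,\ |\ell|\le\Lambda,\ |\tau|\le\Lambda\}.
\]
The symbol $\widetilde O(\ep^j)$ denotes a quantity bounded on $U_\ep$ by $C\ep^j\Lambda^C$.

For $|w|\le\Lambda$, the function $\ell\mapsto\tau$ has derivative $(1+2\ep\lan Dy,\nu\ran)/\ep>0$ on $[-\Lambda,\Lambda]$, and its image contains $[-\Lambda,\Lambda]$. Thus $(w,\tau)$ are coordinates on $U_\ep$, ranging over $\{|w|\le\Lambda,|\tau|\le\Lambda\}$, and
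\[
|q+2Ay|\,dy=W\,dw\,d\tau,\qquad W=\frac{|\nu+2\ep Ay|}{1+2\ep\lan Dy,\nu\ran}.
\]
From $\ell=\ep(\tau-\lan Dy,y\ran)$ we get $y=w+\widetilde O(\ep)$, and then $\ell=\ep(\tau-\lan Dw,w\ran)+\widetilde O(\ep^2)$. Consequently,
\begin{equation}\label{eq:y4}
|y|^4=|w|^4+2\ep^2|w|^2(\tau-\lan Dw,w\ran)^2+\widetilde O(\ep^3).
\end{equation}
Since $\lan Jy,\nu\ran=\lan Jw,\nu\ran$, we have
\[
\nu+2\ep Ay=\big(1+2\ep\lan Dy,\nu\ran+2\ep\lan Jw,\nu\ran\big)\nu+2\ep\,\Pi Ay,
\]
which gives
\begin{equation}\label{eq:W}
W=1+2\ep\lan Jw,\nu\ran+\ep^2\big(2|\Pi Aw|^2-4\lan Jw,\nu\ran\lan Dw,\nu\ran\big)+\widetilde O(\ep^3).
\end{equation}

To prove (i), we use \eqref{eq:scaling} with $g=1_{[0,1]}$, $\nu=a(x_0)/|a(x_0)|$ and $\ep=r/|a(x_0)|$. The integrand vanishes unless $|y|,|\tau|,|t''|\le1$, in which case $y\in U_\ep$. By \eqref{eq:y4}, \eqref{eq:W} and dominated convergence, the integral tends to the measure of $\{|w|^4+\tau^2+|t''|^2\le1\}$, namely to $\theta$.

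We turn to (ii). Outside $U_\ep$ we have $h_q\ge\Lambda^2$, hence $e^{-h_q}\le e^{-\Lambda^2/2}e^{-|y|^4/2}$. This region contributes $o(\ep^2)$ to $\Phi(q)$. On $U_\ep$ we insert \eqref{eq:y4} and \eqref{eq:W}, and we extend the resulting integrals to $\nu^\perp\times\R$, again with an error $o(\ep^2)$. The term of order zero is a constant $c_0>0$, and the term of order $\ep$ is odd in $w$. The coefficient of $\ep^2$ is
\[
I=\int\!\!\int\Big(2|\Pi Aw|^2+4\lan w,J\nu\ran\lan w,D\nu\ran-2|w|^2\big(\tau^2+\lan Dw,w\ran^2\big)\Big)e^{-|w|^4-\tau^2}\,dw\,d\tau.
\]
Let $k=m-1$ and $D'=\Pi D\Pi$. On the unit sphere of $\nu^\perp$, the averages of $|\Pi Aw|^2$, $\lan w,J\nu\ran\lan w,D\nu\ran$ and $\lan Dw,w\ran^2$ are
\[
\frac{|\Pi A\Pi|^2}k,\qquad\frac{\lan J\nu,D\nu\ran}k,\qquad\frac{(\tr D')^2+2|D'|^2}{k(k+2)},
\]
respectively. Moreover,
\[
\int\tau^2e^{-\tau^2}d\tau=\frac{\sqrt\pi}2,\qquad
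\int|w|^6e^{-|w|^4}dw=\frac{k+2}4\int|w|^2e^{-|w|^4}dw.
\]
Setting $c_1=k^{-1}\sqrt\pi\int|w|^2e^{-|w|^4}dw$, we obtain
\[
I=c_1\Big(2|\Pi A\Pi|^2+4\lan J\nu,D\nu\ran-k-\frac12(\tr D')^2-|D'|^2\Big).
\]
Finally, $|\Pi A\Pi|^2=|D'|^2+|\Pi J\Pi|^2=|D'|^2+m-2$, so that $I=c_1\cE(\nu)$.
\end{proof}

We can now express the uniformity of a measure on $\Sigma$ in terms of $\Phi$ alone.

\begin{prop}\label{prop:reduction}
If $\Sigma$ contains the support of a $(Q-1)$-uniform measure $\mu$, then $\Phi$ is constant on the range of $A$.
\end{prop}

\begin{proof}
We first check that $\mu(\Sigma_0)=0$. If $a(x_0)=a(x_0+y)=0$, then $Ay=0$ and $\lan Dy,y\ran=\lan Ay,y\ran=0$. The right-hand side of \eqref{eq:translate} is then $(y,0,t'')$. We take an $\ep$-net for $x_0$ and an $\ep^2$-net for $t''$, as in Lemma~\ref{lem:cover}. In this way any bounded subset of $\Sigma_0$ is covered by $C\ep^{-m-2(p-1)}=C\ep^{2-Q}$ balls of radius $2\ep$. By \eqref{eq:growth}, it is $\mu$-negligible.

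Clearly $\sigma(\Sigma_0)=0$ as well. Proposition~\ref{prop:blowup}(i) and Lemma~\ref{lem:diff}, with $U=\G\sm\Sigma_0$, give $\mu=(c/\theta)\,\sigma\res\spt\mu$. In particular $\sigma(\spt\mu)>0$. By Lemma~\ref{lem:continuation} we have $\spt\mu=\Sigma$, hence $\mu=(c/\theta)\sigma$.

We compare \eqref{eq:laplace} for $s=r^{-4}$ with \eqref{eq:scaling} for $g(h)=e^{-h}$. It follows that $\Phi(a(x)/r)$ is independent of $x\in\R^m$ and $r>0$. For every $x$ we have $a(rx)/r\to2Ax$ as $r\to\infty$, and the continuity of $\Phi$ concludes the proof.
\end{proof}

\section{Algebraic lemma about the second order term}\label{sect:algebraic}

In this section we determine all the matrices $D$ for which the coefficient \eqref{eq:E} vanishes on the range of $D+J$. We recall that $m=2n$ and that $J$ is skew-symmetric, with $J^2=-I$.

\begin{lem}[Algebraic lemma]\label{lem:algebraic}
Let $D$ be symmetric and let $\cR$ be the range of $D+J$. Then $\cR\ne\{0\}$. If $\cE(\nu)=0$ for every unit vector $\nu\in\cR$, then one of the following holds, for some $\lambda\in\R$.
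\begin{itemize}
\item[(i)] $D=\lambda I$ and $\lambda^2=2/(2n-1)$.
\item[(ii)] $n\notin\{1,3\}$, $\cR^\perp=J\cR$, and for every $\nu\in\cR$ we have
\[
D\nu=\lambda\nu-J\nu,\qquad DJ\nu=-\nu,\qquad\text{where}\quad\lambda^2=\frac5{n-1}+\frac3{n-3}.
\]
\end{itemize}
In both cases $\|D\|_\op^2\le20/3$.
\end{lem}

\begin{proof}
Let $\cK=\cR^\perp=\ker(D-J)$. On $\cK$ the symmetric form $\lan D\cdot,\cdot\ran$ coincides with the skew-symmetric form $\lan J\cdot,\cdot\ran$, so both vanish there. Hence
\begin{equation}\label{eq:isotropic}
J\cK\subset\cR,
\end{equation}
and in particular $\dim\cR\ge n$. For a unit vector $\nu$ we have
\[
|\Pi D\Pi|^2=|D|^2-2|D\nu|^2+\lan D\nu,\nu\ran^2,\qquad\tr(\Pi D\Pi)=\tr D-\lan D\nu,\nu\ran,
\]
therefore
\begin{equation}\label{eq:E2}
\begin{split}
\cE(\nu)={}&\frac12\lan D\nu,\nu\ran^2+(\tr D)\lan D\nu,\nu\ran-2|D\nu|^2+4\lan J\nu,D\nu\ran\\
&+|D|^2-\frac12(\tr D)^2+2n-3.
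\end{split}
\end{equation}

We diagonalize the restriction of $\lan D\cdot,\cdot\ran$ to $\cR$ in an orthonormal basis. Let $e_1,e_2$ be two vectors of this basis, with eigenvalues $\lambda_1,\lambda_2$. For $\nu=e_1\cos\phi+e_2\sin\phi$, the expression \eqref{eq:E2} is a trigonometric polynomial in $\phi$. Only its first term contributes to the coefficient of $\cos4\phi$, which is $(\lambda_1-\lambda_2)^2/16$. Thus all the eigenvalues are equal to a single number $\lambda$. This is trivially true also when $\dim\cR=1$.

For $\nu\in\cR$ and $y\in\cK$ we have $\lan D\nu,y\ran=\lan\nu,Jy\ran=-\lan J\nu,y\ran$. Denoting by $P$ the orthogonal projection onto $\cK$, we get
\begin{equation}\label{eq:Dnu}
D\nu=\lambda\nu-PJ\nu\qquad\text{for all }\nu\in\cR.
\end{equation}
If $|\nu|=1$, then $|D\nu|^2=\lambda^2+|PJ\nu|^2$ and $\lan J\nu,D\nu\ran=-|PJ\nu|^2$. Our assumption becomes
\begin{equation}\label{eq:E3}
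6|PJ\nu|^2=-\frac32\lambda^2+\lambda\tr D+|D|^2-\frac12(\tr D)^2+2n-3
\end{equation}
for all unit vectors $\nu\in\cR$.

If $\cK=\{0\}$, then $D=\lambda I$ and \eqref{eq:E3} reads
\[
(2n-3)\Big(1-\frac{2n-1}2\lambda^2\Big)=0.
\]
This is case (i), where $\|D\|_\op^2\le2$.

Assume now that $\cK\ne\{0\}$. By \eqref{eq:E3}, $|PJ\nu|$ is constant on the unit sphere of $\cR$. By \eqref{eq:isotropic} we may take $\nu\in J\cK$, so the constant is $1$. It follows that $J\cR\subset\cK$, hence $J\cR=\cK$ and $\dim\cR=n$. For $\nu\in\cR$, formula \eqref{eq:Dnu} and the definition of $\cK$ give $D\nu=\lambda\nu-J\nu$ and $DJ\nu=J^2\nu=-\nu$. Thus $D$ is the orthogonal sum of $n$ copies of the matrix
\[
\begin{pmatrix}\lambda&-1\\-1&0\end{pmatrix}.
\]
In particular, $\tr D=n\lambda$, $|D|^2=n(\lambda^2+2)$ and $\|D\|_\op^2\le\lambda^2+2$. Equation \eqref{eq:E3} becomes
\[
(n-1)(n-3)\lambda^2=8n-18.
\]
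It has no solution for $n=1$ or $n=3$, and otherwise it gives the value in (ii). This value is $2$ for $n=2$, and at most $14/3$ for $n\ge4$. We conclude that $\|D\|_\op^2\le20/3$.
\end{proof}

\section{Classification of uniform measures}\label{sect:main}

The matrices listed in Lemma~\ref{lem:algebraic} pass the second order test at small radii. We exclude them by an argument at a fixed positive radius, and then we prove the main results.

\subsection{The singularity produced by the characteristic set}
We keep the notation \eqref{eq:Phi}, and we denote by $\cR$ the range of $A=D+J$.

\begin{prop}\label{prop:singular}
Assume that $\|D\|_\op^2<8$ and let $q\in\cR\sm\{0\}$. Then $\Phi$ is not constant on the ray $\{sq:s>0\}$.
\end{prop}

\begin{proof}
We write $h=h_q$ and argue by contradiction. A rescaling gives
\[
\int|q+2Ay|\,e^{-sh(y)}\,dy=s^{-(m+1)/4}\,\Phi(s^{1/4}q)=Cs^{-(m+1)/4}\qquad\text{for all }s>0.
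\]
By the uniqueness of the Laplace transform, the image of the measure $|q+2Ay|\,dy$ under $h$ has a density that is a multiple of a power. This density is smooth on $(0,\infty)$. Therefore, for every $\psi\in C_c^\infty(0,\infty)$, the integral
\begin{equation}\label{eq:osc}
I(\zeta)=\int|q+2Ay|\,\psi(h(y))\,e^{i\zeta h(y)}\,dy
\end{equation}
decays faster than any power of $\zeta$ as $\zeta\to+\infty$. We will show that this is false.

\smallskip
\textbf{Claim 1.} {\em The function $h$ has no critical points other than the origin. Its restriction to the affine subspace $L=\{y:q+2Ay=0\}$ has a unique critical point $y_*$, which is a nondegenerate minimum, and $y_*\ne0$.}

\smallskip
Setting $\tau=\lan Dy,y\ran+\lan q,y\ran$, for $y\ne0$ we have
\[
\lan\nabla h(y),y\ran=4|y|^4+2\tau^2+2\tau\lan Dy,y\ran\ge4|y|^4-\frac12\lan Dy,y\ran^2>0,
\]
by the assumption on $D$. Since $q\in\cR\sm\{0\}$, the set $L$ is nonempty and does not contain the origin. On $L$ we have $\lan Dy,y\ran=\lan Ay,y\ran=-\lan q,y\ran/2$, hence
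\[
h(y)=|y|^4+\frac14\lan q,y\ran^2\qquad\text{for }y\in L.
\]
The right-hand side is coercive, and its Hessian is positive definite away from the origin. This proves Claim 1, which includes the case where $L$ is a single point.

\smallskip
We introduce affine coordinates $(v,w)\in\cR\times\ker A$, where $v=q+2Ay$ and $w$ is the orthogonal projection of $y-y_*$ onto $\ker A$. We set $k=\dim\cR\ge1$ and $l=m-k$. In these coordinates $L=\{v=0\}$, the point $y_*$ is $(0,0)$ and the weight in \eqref{eq:osc} is $|v|$. By Claim 1, $\nabla_wh(0,0)=0$ and $\eta=\nabla_vh(0,0)\ne0$.

We fix $\psi$ with $\psi(h(y_*))=1$. The function $\psi\circ h$ has compact support, which does not contain the point $y=0$. Near a point of this support outside $L$, the weight is smooth and $\nabla h\ne0$. Near a point of $L\sm\{y_*\}$ we have $\nabla_wh\ne0$, and the weight does not depend on $w$. In both cases repeated integration by parts, in the second case only with respect to $w$, gives a rapidly decaying contribution. By a partition of unity, we may therefore replace $\psi\circ h$ in \eqref{eq:osc} by a smooth function that equals $1$ at $y_*$ and is supported in an arbitrarily small neighbourhood of $y_*$.

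The Morse lemma with parameters, \cite[Lemma~C.6.1]{Hor3}, gives a local change of variables that preserves $v$, fixes $(0,0)$ and brings $h$ to the form
\[
h(y_*)+f(v)+|w|^2,\qquad f(0)=0,\quad\nabla f(0)=\eta.
\]
Up to a rapidly decaying term, we obtain
\begin{equation}\label{eq:local}
\begin{gathered}
I(\zeta)=e^{i\zeta h(y_*)}\,\zeta^{-l/2}\int_\cR|v|\,\chi_\zeta(v)\,e^{i\zeta f(v)}\,dv,\\
\chi_\zeta(v)=\zeta^{l/2}\int\chi(v,w)\,e^{i\zeta|w|^2}\,dw.
\end{gathered}
\end{equation}
Here $\chi$ is smooth with compact support and $\chi(0,0)>0$. We may assume that $\chi$ vanishes for $|v|\ge\delta$, and that $f$ is smooth with $|\nabla f|\ge|\eta|/2$ on $\{|v|\le2\delta\}$. When $l=0$, we simply have $\chi_\zeta=\chi$. In general, denoting by $\widehat\chi$ the Fourier transform in $w$,
\[
\chi_\zeta(v)=\frac{e^{i\pi l/4}\pi^{l/2}}{(2\pi)^l}\int\widehat\chi(v,\xi)\,e^{-i|\xi|^2/(4\zeta)}\,d\xi.
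\]
Hence all derivatives of $\chi_\zeta$ are bounded uniformly in $\zeta$, and $\chi_\zeta$ converges uniformly to $\chi_\infty=e^{i\pi l/4}\pi^{l/2}\chi(\cdot,0)$ as $\zeta\to+\infty$.

\smallskip
\textbf{Claim 2.} {\em There is a constant $\gamma_k\neq0$ such that}
\[
\lim_{\zeta\to+\infty}\zeta^{k+1}\int_\cR|v|\,\chi_\zeta(v)\,e^{i\zeta f(v)}\,dv=\gamma_k\,\chi_\infty(0)\,|\eta|^{-k-1}.
\]

We choose $\rho_0\in C_c^\infty(\cR)$, equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. We set $\rho(v)=\rho_0(v)-\rho_0(2v)$ and $\rho_j(v)=\rho(2^{-j}v)$ for $j\ge1$, so that $\sum_{j\ge0}\rho_j=1$. Replacing $v$ by $v/\zeta$, the quantity under the limit becomes $\sum_{j\ge0}I_j(\zeta)$, where
\[
I_j(\zeta)=\int|v|\,\rho_j(v)\,\chi_\zeta(v/\zeta)\,e^{i\zeta f(v/\zeta)}\,dv\ \longrightarrow\ \chi_\infty(0)\int|v|\,\rho_j(v)\,e^{i\lan\eta,v\ran}\,dv
\]
for each fixed $j$. For $j\ge1$, setting $\ep=2^j/\zeta$, we have
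\[
I_j(\zeta)=2^{j(k+1)}\int|v|\,\rho(v)\,\chi_\zeta(\ep v)\,\exp\Big(i\,2^j\,\frac{f(\ep v)}\ep\Big)\,dv.
\]
This integral vanishes unless $\ep\le2\delta$. In that range, the derivatives of the amplitude and of the phase $f(\ep v)/\ep$ are bounded independently of $j$ and $\zeta$. On the support of the amplitude, the gradient of the phase has length at least $|\eta|/2$. Integrating by parts $k+2$ times, see \cite[Theorem~7.7.1]{Hor1}, we get $|I_j(\zeta)|\le C2^{-j}$. Thus the limit in Claim 2 exists and equals
\[
\chi_\infty(0)\sum_{j\ge0}\int|v|\,\rho_j(v)\,e^{i\lan\eta,v\ran}\,dv.
\]
By the same estimate, this series converges locally uniformly with respect to $\eta\neq0$. Its sum is therefore the Fourier transform of the tempered distribution $|v|$, away from the origin. It is radial and homogeneous of degree $-k-1$, so it has the form $\gamma_k|\eta|^{-k-1}$. If $\gamma_k$ were zero, this Fourier transform would be supported at the origin and $|v|$ would be a polynomial. Claim 2 is proved.

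\smallskip
By \eqref{eq:local} and Claim 2, the function $\zeta^{k+1+l/2}|I(\zeta)|$ has a positive limit as $\zeta\to+\infty$. This contradicts the rapid decay of \eqref{eq:osc}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{teo:nograph}]
Assume that the graph \eqref{eq:graph} contains the support of a $(Q-1)$-uniform measure. By Proposition~\ref{prop:reduction}, $\Phi$ is constant on $\cR$. Proposition~\ref{prop:blowup}(ii) then gives $\cE(\nu)=0$ for all unit vectors $\nu\in\cR$. By Lemma~\ref{lem:algebraic} we have $\cR\ne\{0\}$ and $\|D\|_\op^2\le20/3<8$. Proposition~\ref{prop:singular} now shows that $\Phi$ is not constant on $\cR$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:main}]
The measures \eqref{eq:main} are uniform, by Theorem~\ref{teo:KP} and Lemma~\ref{lem:cylinder}. Conversely, let $\mu$ be $(Q-1)$-uniform. The family \eqref{eq:main} is invariant under left translations, so we may assume that $0\in\spt\mu$. We take $S$, $b$ and $T$ from Proposition~\ref{prop:quadric}. If $T\ne0$, the quadric is a quadratic graph, against Theorem~\ref{teo:nograph}. Therefore
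\[
\spt\mu\subset Z\times\R^p,\qquad Z=\{x\in\R^m:f(x)=0\},\qquad f(x)=\lan Sx,x\ran+\lan b,x\ran.
\]
The set $Z_0=\{x\in Z:\nabla f(x)=0\}$ is either empty or a translate of $\ker S$. If it is a hyperplane, then $f$ is a multiple of the square of an affine function, and we replace $f$ by this function. We may thus assume that $Z_0$ is empty or has dimension at most $m-2$. By Lemma~\ref{lem:cover} and \eqref{eq:growth}, we have $\mu(Z_0\times\R^p)=0$.

On $U=(\R^m\sm Z_0)\times\R^p$ we consider the measure $\sigma=(\cH^{m-1}\res(Z\sm Z_0))\otimes\cL^p$. Since $Z\sm Z_0$ is an analytic hypersurface, \eqref{eq:slices} shows that $r^{1-Q}\sigma(\B(z,r))\to\theta$ at every point $z\in(Z\sm Z_0)\times\R^p$. Lemma~\ref{lem:diff} gives $\mu=(c/\theta)\,\sigma\res\spt\mu$. If $Y$ is a connected component of $Z\sm Z_0$, then by Lemma~\ref{lem:continuation} the set $Y\times\R^p$ either lies in $\spt\mu$ or meets it in a $\sigma$-negligible set. Denoting by $Z'$ the union of the components of the first kind, we get
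\[
\mu=\lambda\otimes\cL^p,\qquad\lambda=\frac c\theta\,\cH^{m-1}\res Z'.
\]
By Lemma~\ref{lem:cylinder} the measure $\lambda$ is $(m-1)$-uniform in $\R^m$, and Theorem~\ref{teo:KP} concludes the proof.
\end{proof}

\begin{rem}\label{rem:spherical}
Let $\cS^{Q-1}$ be the spherical measure of $(\G,d)$, where a ball of radius $r$ has weight $r^{Q-1}$. On the smooth part of $M\times\R^p$, the area formula for level sets of \cite{CM} states that \eqref{eq:main} is absolutely continuous with respect to $\cS^{Q-1}$, and that its density at $(x,t)$ is the spherical factor
\[
\max_{u\in\B(0,1)}\cH^{m-1+p}\big((T_xM\times\R^p)\cap\B(u,1)\big).
\]
By \eqref{eq:slices} the maximum is attained at $u=0$, so it equals $\theta$. The singular part of $M\times\R^p$ is negligible by Lemma~\ref{lem:cover}. Hence the measure \eqref{eq:main} coincides with $\theta\,\cS^{Q-1}\res(M\times\R^p)$.
\end{rem}

\section{Application to asymptotically uniform measures}\label{sect:app}

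In this section we prove Theorem~\ref{teo:app}. With Theorem~\ref{teo:main} at hand, we can follow the Euclidean scheme of \cite{PTT,BL}. Pseudo-tangent measures were introduced in \cite{KT}.

\begin{deff}\label{def:tangent}
For $z\in\G$ and $r>0$ we set $T_{z,r}(u)=\delta_{1/r}(z^{-1}u)$ and $\mu_{z,r}=r^{1-Q}(T_{z,r})_\sharp\mu$. A {\em pseudo-tangent measure} of $\mu$ at $z\in\spt\mu$ is a weak limit of $\mu_{z_j,r_j}$, where $z_j\in\spt\mu$, $z_j\to z$ and $r_j\to0^+$. If $z_j=z$ for all $j$, it is a {\em tangent measure}.
\end{deff}

\begin{proof}[Proof of Theorem~\ref{teo:app}]
Let $\cU$ be the family of $(Q-1)$-uniform measures with $c=1$ whose support contains the origin. Let $z_j$ lie in a compact subset of $X$ and let $r_j\to0^+$. The measures $\mu_j=\mu_{z_j,r_j}$ have locally bounded masses, so a subsequence converges weakly to a measure $\lambda$. If $u_j\in\spt\mu_j$ and $u_j\to u$, our assumption gives $\mu_j(\B(u_j,\rho))\to\rho^{Q-1}$ for all $\rho>0$. Hence $\lambda(\B(u,\rho))=\rho^{Q-1}$, and in particular $u\in\spt\lambda$. Every point of $\spt\lambda$ is such a limit, therefore $\lambda\in\cU$. If $m=2$, then $\lambda$ is flat and we take $X_0=\emptyset$. From now on $m\ge4$.

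We consider the weakly continuous functional
\[
\beta(\lambda)=\min_{\nu\in\R^m,\,|\nu|=1}\int\lan\nu,x\ran^2\,(1-N(x,t))_+\,d\lambda(x,t).
\]
By Theorem~\ref{teo:main}, each $\lambda\in\cU$ has support $M\times\R^p$. We denote by $\varrho(\lambda)\in[0,\infty]$ the Euclidean distance from the origin to the singular set of $M$, which is infinite exactly when $\lambda$ is flat. Two sets $M$ through the origin with the same value of $\varrho$ differ by a linear isometry of $\R^m$. Thus there is a function $H:[0,\infty]\to[0,\infty)$ such that
\begin{equation}\label{eq:H}
\beta(\lambda_{0,\rho})=H(\varrho(\lambda)/\rho)\qquad\text{for all $\lambda\in\cU$ and $\rho>0$.}
\end{equation}
On $[0,\infty)$ the function $H$ is continuous and positive, since no open piece of the cone lies in a hyperplane. The blow-up of the cone at a smooth point is a hyperplane, so $H(s)\to H(\infty)=0$ as $s\to\infty$. We set $\eta=H(0)/2$. We choose $s_0>0$ such that $H>\eta$ on $[0,s_0]$, and $\rho_0\in(0,1)$ such that $H\le\eta/2$ on $[s_0/\rho_0,\infty]$.

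\smallskip
\textbf{Claim.} {\em For every compact set $K\subset X$ there is $r_K>0$ with the following property. If $z\in K$, $0<r<r_K$ and $\beta(\mu_{z,r})\le\eta$, then $\beta(\mu_{z,\rho r})\le3\eta/4$ for all $0<\rho\le\rho_0$.}

\smallskip
By iteration, it is enough to consider $\rho\in[\rho_0^2,\rho_0]$. If the claim failed in this range, compactness would give $\lambda\in\cU$ and $\rho\in[\rho_0^2,\rho_0]$ such that $\beta(\lambda)\le\eta$ and $\beta(\lambda_{0,\rho})\ge3\eta/4$. By \eqref{eq:H}, the first inequality implies $\varrho(\lambda)>s_0$, and then $\beta(\lambda_{0,\rho})\le\eta/2$. This contradiction proves the claim.

\smallskip
We define
\[
X_0=\Big\{z\in X:\liminf_{r\to0^+}\beta(\mu_{z,r})\ge\eta\Big\}.
\]
Let $z\in X\sm X_0$ and let $K$ be a compact neighbourhood of $z$ in $X$. There is $r<r_K$ such that $\beta(\mu_{z',r})<\eta$ for $z'=z$, hence for all $z'\in X$ near $z$. By the claim, these points satisfy $\beta(\mu_{z',r'})\le3\eta/4$ for all $r'\le\rho_0r$. In particular, $X_0$ is closed. Moreover, a pseudo-tangent measure $\lambda$ at $z$ satisfies $H(\varrho(\lambda)/\rho)\le3\eta/4$ for all $\rho>0$. Letting $\rho\to\infty$, we get $\varrho(\lambda)=\infty$, which is (i).

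If $\lambda$ is a tangent measure at $z\in X_0$, then $H(\varrho(\lambda)/\rho)\ge\eta$ for all $\rho>0$. Letting $\rho\to0^+$, we get $\varrho(\lambda)=0$, which is (ii).

To prove (iii), we fix a compact set $K\subset X_0$. The claim shows that
\begin{equation}\label{eq:nonflat}
\beta(\mu_{z,r})>\eta\qquad\text{for all $z\in K$ and $0<r<r_K$.}
\end{equation}
Let $z_j\in K$ and $r_j\to0^+$. Along a subsequence, $\mu_{z_j,r_j}$ converges to some $\lambda\in\cU$, and $T_{z_j,r_j}(K)\cap\B(0,1)$ converges in the Hausdorff distance to a compact set $Y\subset\spt\lambda$. By \eqref{eq:nonflat}, we have $\beta(\lambda_{u,\rho})\ge\eta$ for all $u\in Y$ and $\rho>0$. Therefore $Y$ lies in the singular set of $\spt\lambda$, which has the form $V\times\R^p$ with $\dim V=m-4$.

By Lemma~\ref{lem:cover} and the arbitrariness of the sequence, there is a constant $C_0=C_0(\G)$ with the following property. Given $\ep\in(0,1)$, for all sufficiently small $r$ and all $z\in K$, the set $K\cap\B(z,r)$ is covered by at most $C_0\ep^{4-Q}$ balls of radius $\ep r$ with centers in $K$. Iterating this covering, the Hausdorff dimension of $K$ is at most
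\[
Q-4+\frac{\log C_0}{|\log\ep|}.
\]
We let $\ep\to0^+$ and exhaust $X_0$ by compact sets, concluding the proof.
\end{proof}

\end{document}
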